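\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\S{{\mathbf S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\tilde{S}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\operatorname{diag}}

\title[Horizontal convexity by left translations]{Horizontal convexity of solutions to sub-elliptic equations by left translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

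\begin{document}

\begin{abstract}
This paper gives a short proof of the horizontal convexity of viscosity solutions to concave fully nonlinear equations in the Heisenberg group. We average two left translates of the solution and use only the definition of viscosity solutions and the assumed comparison principle. An explicit example shows that the main theorem of Liu and Zhou (arXiv:1907.01701) is false as stated there. We prove it in two corrected forms. Without any symmetry, the solution is right invariant h-convex. For rotation invariant equations, it is h-convex. We also recover the supersolution preserving property of the associated envelopes.
\end{abstract}

\subjclass[2020]{35R03, 35D40, 26B25, 22E30}
\keywords{Heisenberg group, h-convex, viscosity solutions}

\maketitle

\section{Introduction}

Left translations of the Heisenberg group $\H$ commute with horizontal differentiation. In this paper we use this fact to study the convexity of viscosity solutions to
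\begin{equation}\label{eqn}
F(p, u, \nabla_H u, (\nabla_H^2 u)^\star)=0\quad \text{in $\H$,}
\end{equation}
where $F:\H\times\R\times\R^2\times\S^2\to\R$ is continuous and $\S^2$ is the space of symmetric $2\times 2$ matrices.

\subsection{Background and motivation}

In the Euclidean space, convexity of solutions is usually proved either by a convexity maximum principle \cite{Kor, GGIS} or by showing that the convex envelope of a supersolution is a supersolution \cite{ALL}. Both methods have been adapted to the horizontal convexity (h-convexity) of \cite{DGN, LMS}. Liu, Manfredi and Zhou \cite{LMZ} adapted the first to semilinear parabolic equations, and Liu and Zhou \cite{LZ} adapted the second to \eqref{eqn}. Later work \cite{KLZ, KLZZ} concerns horizontal quasiconvexity.

Let us describe the result of \cite{LZ}. All references to that paper are to the arXiv version of July 2019; we have not compared it with the journal text. Let $\H_0=\{(x,y,0)\}\subset\H$. We call a finite family $(c_i,h_i)_{i=1}^k$ \emph{balanced} if
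\[
c_i\geq 0,\qquad h_i\in\H_0,\qquad \sum_i c_i=1,\qquad \sum_i c_ih_i=0.
\]
The left and right invariant convexifications of $u$ are
\[
S[u](p)=\inf\sum_{i=1}^3c_i\,u(p\cdot h_i),\qquad \St[u](p)=\inf\sum_{i=1}^3c_i\,u(h_i\cdot p),
\]
with the infima taken over balanced triples. Write $J=(r,\xi,A)$ for the last three arguments of $F$. The assumptions in \cite{LZ} are the following.
\begin{enumerate}
\item[(A1)] $F$ is nonincreasing in $A$.
\item[(A2)] $F$ is nondecreasing in $r$.
\item[(A3)] $\sum_i c_iF(h_i\cdot p,J_i)\leq F\left(p,\sum_i c_iJ_i\right)$ for all $p$, all $J_i$ and all balanced families.
\item[(A4)] $F((-x,-y,z),r,-\xi,A)=F((x,y,z),r,\xi,A)$ for all values of the arguments.
\end{enumerate}
The main result \cite[Theorem 5.7]{LZ} asserts that, under (A1)--(A4) and the comparison principle, a continuous solution $u$ that is coercive (that is, $u(p)/|p|\to\infty$ as $|p|\to\infty$) satisfies $S[u]=u$ and is h-convex. The model case \cite[Theorem 1.2]{LZ} is
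\begin{equation}\label{special}
u=\alpha\Delta_Hu+\beta\sup_{\zeta\in\mathcal{A}}\la\zeta,\nabla_Hu\ra+f(p)\quad\text{in $\H$,}
\end{equation}
with $\alpha,\beta\geq0$, $\mathcal{A}\subset\R^2$ compact and $f\in C(\H)$.

The argument in \cite{LZ} has two parts. The first shows that $\St$ preserves supersolutions. It penalizes the horizontal constraint, applies the Crandall--Ishii lemma in nine variables, computes the Hessian of the penalty and passes to a limit. The second uses (A4) to identify $\St[u]$ with $S[u]$.

\subsection{Main results}

The second part is not correct, and the theorem itself needs to be amended.

\begin{example}[Failure of h-convexity under (A4)]\label{ex}
Consider \eqref{special} with $\alpha=0$, $\beta=1$, $\mathcal{A}=\{\pm(0,1)\}$ and
\[
f=x^2y^2+2z^2+x^2+y^2.
\]
Then (A1)--(A4) hold, and $f$ is both h-convex and right invariant h-convex. The function
\[
u=f+2\,|x^2y+xz+y|+3x^2+2
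\]
is a coercive solution of polynomial growth, but it is not h-convex. The verification is in Section \ref{sec:example}, where we also give an operator with the same solution for which comparison holds without any growth restriction.
\end{example}

The statement in \cite{LZ} therefore cannot be proved as it stands. We may either keep its hypotheses and conclude right invariant h-convexity, or keep its conclusion and strengthen the symmetry. We do both. For $R\in SO(2)$, write $Rp=(R(x,y),z)$. Condition (A4) is the case $R=-I$ of the following.
\begin{enumerate}
\item[(A4)$'$] $F(Rp,r,R\xi,RAR^T)=F(p,r,\xi,A)$ for all $R\in SO(2)$ and all $p,r,\xi,A$.
\end{enumerate}
Below, $\G$ is the class in which comparison is assumed. It may consist, for instance, of all continuous functions, of those with polynomial growth, or of the coercive ones; see Definition \ref{defi:comparison}.

\begin{thm}[H-convexity of solutions]\label{thm:main}
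Assume that (A3) holds and that the comparison principle for \eqref{eqn} holds in $\G$. Let $u\in\G$ be a solution of \eqref{eqn}.
\begin{enumerate}
\item[(i)] The function $u$ is right invariant h-convex, and $\St[u]=u$.
\item[(ii)] If (A4)$'$ holds, then $u$ is h-convex, and $S[u]=u$.
\end{enumerate}
\end{thm}

Coercivity is not needed, and (A1) and (A2) play no role once comparison is granted. To prove (i), we fix $h\in\H_0$ and show that
\[
w(p)=\tfrac12u(h\cdot p)+\tfrac12u(h^{-1}\cdot p)
\]
is a supersolution. Comparison then gives $u\leq w$, which is the desired inequality. If $w$ were not a supersolution, subtracting one translate from twice a test function would let us raise the other translate on a small ball and keep it a subsolution. Comparison forbids this. The proof involves no envelope, no penalization and no Crandall--Ishii lemma.

The ingredients have precedents. Armstrong and Tran \cite[Lemma 2.4]{AT} subtract a solution from a test function in the same way to treat convex combinations for viscous Hamilton--Jacobi equations, using a comparison theorem on balls. Raising a subsolution locally is the bump construction of Perron's method \cite{I87}, \cite[Lemma 4.4]{CIL}. The strategy of proving right invariant convexity first and transferring it by symmetry is due to \cite{LMZ}. Our contribution is to apply the first two devices to left translates, so that the single global comparison principle assumed in \cite{LZ} suffices.

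Averages of translates also give the supersolution preserving property. Let $\Gamma u$ (resp., $\Gt u$) be the supremum of all h-convex (resp., right invariant h-convex) functions below $u$. We call $u$ \emph{rotationally symmetric} if $u(Rp)=u(p)$ for all $p\in\H$ and $R\in SO(2)$.

\begin{thm}[Supersolution preserving]\label{thm:preserve}
Assume that (A1) and (A3) hold. Let $u$ be a supersolution of \eqref{eqn} that is bounded below. Then $\Gt u$ is a supersolution, and so is $\St[u]$ if $u$ is coercive. If $u$ is rotationally symmetric, the same statements hold for $\Gamma u$ and $S[u]$.
\end{thm}

This contains the assertion about $\St[u]$ in \cite[Theorem 5.1]{LZ} and a corrected form of \cite[Theorem 5.4]{LZ}. Since it assumes no comparison principle, its proof does use the Crandall--Ishii lemma. It is not needed for Theorem \ref{thm:main}.

Section \ref{sec:prep} fixes notation and collects two elementary facts on h-convex functions. Section \ref{sec:main} proves Theorem \ref{thm:main} and verifies Example \ref{ex}. Section \ref{sec:preserve} proves Theorem \ref{thm:preserve}.

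\section{Preparations}\label{sec:prep}

\subsection{Preliminaries on the Heisenberg group}

The group $\H$ is $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\left(x+x',\ y+y',\ z+z'+\tfrac12(xy'-x'y)\right),
\]
so that $p^{-1}=-p$. We write $|p|$ for the Euclidean norm and identify $\H_0$ with $\R^2$. The maps $h\mapsto p\cdot h$ and $h\mapsto h\cdot p$ are affine and injective. Hence balanced families correspond exactly to representations of $p$ as a convex combination of points of $p\cdot\H_0$, or of $\H_0\cdot p$. This is the form in which $S$, $\St$ and (A3) are written in \cite{LZ}.

Let $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$. For $\varphi\in C^2$, the horizontal gradient $\nabla_H\varphi=(X\varphi,Y\varphi)$ and the symmetrized horizontal Hessian are characterized by
\begin{equation}\label{taylor}
\varphi(p\cdot th)=\varphi(p)+t\la\nabla_H\varphi(p),h\ra+\frac{t^2}{2}\la(\nabla_H^2\varphi)^\star(p)h,h\ra+o(t^2),\qquad h\in\H_0.
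\end{equation}
We set $\Delta_H=X^2+Y^2$ and
\[
J_\varphi(p)=\left(\varphi(p),\nabla_H\varphi(p),(\nabla_H^2\varphi)^\star(p)\right).
\]
This jet is linear in $\varphi$. By \eqref{taylor}, the jet of $p\mapsto\varphi(g\cdot p)$ at $p$ is $J_\varphi(g\cdot p)$.

\subsection{Viscosity solutions}

A $C^2$ function $\varphi$ \emph{touches $u$ from above} (resp., \emph{below}) at $p$ if $\varphi(p)=u(p)$ and $\varphi\geq u$ (resp., $\varphi\leq u$) near $p$.

\begin{defi}[Viscosity solutions]
A locally bounded upper semicontinuous function $u$ is a subsolution for $F$ if $F(p,J_\varphi(p))\leq0$ whenever $\varphi$ touches $u$ from above at $p$. A locally bounded lower semicontinuous function $u$ is a supersolution for $F$ if $F(p,J_\varphi(p))\geq0$ whenever $\varphi$ touches $u$ from below at $p$. A solution is a function that is both.
\end{defi}

For $g\in\H$, put
\[
u_g(p)=u(g\cdot p),\qquad F_g(p,J)=F(g\cdot p,J).
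\]
By the left invariance of jets, $u$ is a subsolution (resp., supersolution) for $F$ if and only if $u_g$ is one for $F_g$.

\begin{defi}[Comparison principle]\label{defi:comparison}
Let $\G\subset C(\H)$ be a convex set preserved by the maps $u\mapsto u_g$, by rotations, and by continuous modifications on compact sets. The comparison principle holds in $\G$ if $v\leq w$ for every subsolution $v\in\G$ and every supersolution $w\in\G$ of \eqref{eqn}.
\end{defi}

\subsection{Horizontal convexity}

A function $u\in C(\H)$ is \emph{h-convex}, respectively \emph{right invariant h-convex}, if for all $p\in\H$ and $h\in\H_0$,
\[
2u(p)\leq u(p\cdot h)+u(p\cdot h^{-1}),\qquad\text{respectively}\qquad 2u(p)\leq u(h\cdot p)+u(h^{-1}\cdot p).
\]
Requiring only upper semicontinuity gives the same classes \cite[Theorem 3.1]{LMS}. The next fact is well known, and we prove it for completeness.

\begin{lem}[Jensen's inequality]\label{lem:jensen}
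If $u$ is right invariant h-convex, then $u(p)\leq\sum_ic_iu(h_i\cdot p)$ for every balanced family. In particular, $\St[u]=u$. Likewise, $S[u]=u$ if $u$ is h-convex.
\end{lem}

\begin{proof}
The mollifications $p\mapsto\int u(p\cdot g)\rho_\delta(g)\,dg$, with $\rho_\delta$ a standard mollifier, are smooth and right invariant h-convex, and they converge to $u$. So we may assume that $u$ is smooth. The function $h\mapsto u(h\cdot p)$ is convex on every line through the origin of $\H_0$. Hence $u(h\cdot p)\geq u(p)+\ell(h)$, where $\ell$ is its differential at $0$. Averaging over the family gives the inequality. The left invariant case is symmetric.
\end{proof}

Let $\sigma$ be any one of the maps
\begin{equation}\label{sigma}
(x,y,z)\mapsto(x,-y,z),\qquad (x,y,z)\mapsto(x,y,-z),\qquad (x,y,z)\mapsto(-x,-y,-z).
\end{equation}
The last two are used for the following purpose in \cite{LMZ}.

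\begin{lem}[Exchange of left and right]\label{lem:exchange}
A function $u$ is right invariant h-convex if and only if $u\circ\sigma$ is h-convex. In particular, the two notions agree for rotationally symmetric functions.
\end{lem}

\begin{proof}
The map $\sigma$ is a linear involution preserving $\H_0$, and the group law gives $\sigma(p\cdot h)=\sigma(h)\cdot\sigma(p)$. This proves the first claim. A rotationally symmetric function depends only on $x^2+y^2$ and $z$, so it is invariant under the first map in \eqref{sigma}.
\end{proof}

\section{H-convexity of solutions}\label{sec:main}

\subsection{The right invariant case}

The following proposition is the heart of the paper.

\begin{prop}[Midpoint inequality]\label{prop:key}
Fix $h\in\H$, and suppose that for all $p,J_1,J_2$,
\begin{equation}\label{midpoint}
F_h(p,J_1)+F_{h^{-1}}(p,J_2)\leq 2F\left(p,\tfrac12(J_1+J_2)\right).
\end{equation}
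If the comparison principle holds in $\G$ and $u\in\G$ solves \eqref{eqn}, then $2u\leq u_h+u_{h^{-1}}$.
\end{prop}

\begin{proof}
By comparison, it suffices to show that $w=\frac12(u_h+u_{h^{-1}})\in\G$ is a supersolution for $F$. Suppose instead that $\varphi_0$ touches $w$ from below at $p_0$ and $F(p_0,J_{\varphi_0}(p_0))<0$. Let $B$ be the open Euclidean ball of radius $\rho$ about $p_0$, and let $\varphi(p)=\varphi_0(p)-|p-p_0|^4+\rho^4/2$. For small $\rho>0$, continuity gives
\[
F(p,J_\varphi(p))<0\ \text{ in $B$},\qquad \varphi<w\ \text{ on $\partial B$},\qquad \varphi(p_0)>w(p_0).
\]

We claim that $v=2\varphi-u_{h^{-1}}$ is a subsolution for $F_h$ in $B$. If $\psi$ touches $v$ from above at $q\in B$, then $2\varphi-\psi$ touches $u_{h^{-1}}$ from below at $q$, and so $F_{h^{-1}}(q,J_{2\varphi-\psi}(q))\geq0$. By \eqref{midpoint},
\[
F_h(q,J_\psi(q))\leq 2F(q,J_\varphi(q))-F_{h^{-1}}(q,J_{2\varphi-\psi}(q))<0,
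\]
as claimed.

Since $v-u_h=2(\varphi-w)$ is negative on $\partial B$, the function
\[
V=\max\{u_h,v\}\ \text{ in $B$},\qquad V=u_h\ \text{ outside $B$}
\]
is continuous. A function touching $V$ from above touches $u_h$ or $v$ from above at the same point, so $V$ is a subsolution for $F_h$ in $\H$. Thus $V_{h^{-1}}$ is a subsolution for $F$ that equals $u$ outside a compact set. Comparison gives $V_{h^{-1}}\leq u$, that is, $V\leq u_h$. This contradicts $v(p_0)>u_h(p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $h\in\H_0$, inequality \eqref{midpoint} is (A3) for the balanced pair $(\frac12,h)$, $(\frac12,h^{-1})$. By Proposition \ref{prop:key}, $u$ is right invariant h-convex. Lemma \ref{lem:jensen} then gives $\St[u]=u$.
\end{proof}

\begin{rmk}
For every $h\in\H$, the points $h\cdot p$ and $h^{-1}\cdot p$ have Euclidean midpoint $p$, and every pair with midpoint $p$ has this form. If $F$ is jointly concave in the Euclidean sense, Proposition \ref{prop:key} therefore shows that $u$ is convex in $\R^3$. This is the convexity statement of \cite[Theorem 5.13]{LZ}.
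\end{rmk}

\subsection{The left invariant case with symmetry}

It remains to see that (A4)$'$ passes from the operator to the solution.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Each $R\in SO(2)$ is an automorphism of $\H$, so $(\varphi\circ R)(p\cdot th)=\varphi(Rp\cdot tRh)$. By \eqref{taylor}, if $J_{\varphi\circ R}(p)=(r,\xi,A)$, then $J_\varphi(Rp)=(r,R\xi,RAR^T)$. Hence (A4)$'$ implies that $u\circ R\in\G$ is a solution, and comparison gives $u\circ R=u$. By (i) and Lemma \ref{lem:exchange}, $u$ is h-convex. Lemma \ref{lem:jensen} gives $S[u]=u$.
\end{proof}

\begin{rmk}
By Lemma \ref{lem:exchange}, the conclusion of (ii) also holds without (A4)$'$ whenever $u$ is invariant under one of the maps \eqref{sigma}.
\end{rmk}

\subsection{Examples in a special case}\label{sec:example}

For \eqref{special}, comparison holds among functions of polynomial growth. This is \cite[Theorem 7.4]{I89}, as applied in \cite[Remark 2.3]{LZ}. We obtain the corrected form of the convexity statement in \cite[Theorem 1.2]{LZ}.

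\begin{cor}[Semilinear equations]
Let $u$ be a solution of \eqref{special} with polynomial growth. If $f$ is right invariant h-convex, then so is $u$. If $f$ is h-convex and rotationally symmetric and $\mathcal{A}$ is rotation invariant, then $u$ is h-convex.
\end{cor}

\begin{proof}
The operator is the sum of $-f(p)$ and a concave function of $J$. By Lemma \ref{lem:jensen}, it satisfies (A3) when $f$ is right invariant h-convex. In the second case $f$ has this property by Lemma \ref{lem:exchange}, and (A4)$'$ holds. Theorem \ref{thm:main} gives both claims.
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
The function $f$ is a coercive variant of the example $x^2y^2+2z^2$ in \cite{LMZ}. For $h=(a,b,0)$, both $f(p\cdot h)+f(p\cdot h^{-1})-2f(p)$ and $f(h\cdot p)+f(h^{-1}\cdot p)-2f(p)$ equal
\[
3(ay+bx)^2+2a^2b^2+2a^2+2b^2\geq0.
\]
Thus $f$ is h-convex in both senses. It is also even in each variable, so (A1)--(A4) hold for the equation, which reads $u=|Yu|+f$. We have
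\[
Yf=2(x^2y+xz+y),\qquad Y^2f=3x^2+2>0,\qquad Y^3f=0,
\]
and $u=f+|Yf|+Y^2f$. In particular, $u\geq f$ is coercive and $u(-x,-y,z)=u(x,y,z)$.

Where $Yf\neq0$, the function $u$ is smooth and $|Yu|=|Yf|+Y^2f=u-f$. If $Yf(p)=0$, then $t\mapsto u(p\cdot(0,t,0))$ has left and right derivatives $-Y^2f(p)$ and $Y^2f(p)$ at $0$. So no test function touches $u$ from above at $p$, and any $\varphi$ touching from below satisfies $|Y\varphi(p)|\leq Y^2f(p)=u(p)-f(p)$. Hence $u$ is a solution.

Now take $p=(2,2,0)$ and $h=(1,-1,0)$. Then $p\cdot h=(3,1,-2)$ and $p\cdot h^{-1}=(1,3,2)$, and
\[
u(p\cdot h)+u(p\cdot h^{-1})=64+48<2\cdot58=2u(p).
\]
Thus $u$ is not h-convex.

On the other hand, $u$ is right invariant h-convex, as Theorem \ref{thm:main} predicts. Indeed, $u$ is the maximum of the two polynomials $f\pm Yf+Y^2f$, whose second derivatives along $t\mapsto(ta,tb,0)\cdot p$ at $t=0$ are
\[
3(ay+bx\pm a)^2+5a^2+2b^2\geq0.
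\]
Consequently the operator $F(p,r,\xi,A)=r-u(p)$ also satisfies (A1)--(A4) and has $u$ as a solution. For this operator comparison holds without any growth condition. To see this, let $v$ be a subsolution and let $q_n$ maximize $v(q)-n|q-p|^2$ on a closed ball about $p$. Then $q_n\to p$ and $v(p)\leq v(q_n)\leq u(q_n)$ for large $n$, so $v\leq u$. In the same way, every supersolution lies above $u$.
\end{proof}

\begin{rmk}
The example contradicts Theorems 1.2, 4.11, 5.4 and 5.7 of \cite{LZ}. The error lies in the proof of Theorem 4.11 there. The points $p_i'=(-x_i,-y_i,z_i)$ have barycenter $(-x_0,-y_0,z_0)$, and not $p_0=(x_0,y_0,z_0)$ as claimed. Unlike the maps \eqref{sigma}, the half-turn about the $z$-axis preserves the order of products, so it does not exchange left and right.
\end{rmk}

\section{Supersolution preserving property}\label{sec:preserve}

In this section we assume (A1) and (A3), but no comparison principle. We use two standard results, stated here for lower semicontinuous functions.

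The first is \cite[Lemma 4.2]{CIL}: if a nonempty family of supersolutions is uniformly bounded below, then the lower semicontinuous envelope of its infimum is a supersolution.

The second is the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Let $\ol{\mathcal{J}}^{2,-}v(q)$ be the set of limits of $(\nabla\phi_j(q_j),\nabla^2\phi_j(q_j))$, where $\phi_j$ touches $v$ from below at $q_j$ and $(q_j,v(q_j))\to(q,v(q))$. Suppose that $v_1,\dots,v_k$ are lower semicontinuous, $c_i>0$, $\Psi\in C^2$, and $\sum_ic_iv_i(q_i)-\Psi(q_1,\dots,q_k)$ has a local minimum at $\hat q$. Then for each $\delta>0$ there are $(\eta_i,Q_i)\in\ol{\mathcal{J}}^{2,-}v_i(\hat q_i)$ with
\begin{equation}\label{sums}
(c_1\eta_1,\dots,c_k\eta_k)=\nabla\Psi(\hat q),\qquad \diag(c_1Q_1,\dots,c_kQ_k)\geq\nabla^2\Psi(\hat q)-\delta I.
\end{equation}

We also need short horizontal chains. From the identity
\[
(s,0,0)\cdot(0,t,0)\cdot(-s,0,0)\cdot(0,-t,0)=(0,0,st)
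\]
we see that
\begin{equation}\label{chain}
\text{every $g\in\H$ is a product of five elements of $\H_0$ of norm at most $|g|+|g|^{1/2}$.}
\end{equation}

\subsection{Averages of translates}

Penalization produces points that satisfy the horizontal constraint in (A3) only approximately, together with jets that may be unbounded. The following lemma allows us to move the points back. Multiplying by a factor $\theta<1$ is a familiar device for convex Hamiltonians; see the proof of \cite[Theorem 2.1]{AT}.

\begin{lem}[Change of base point]\label{lem:base}
Let $p_n\to p$ and $F(p_n,J_n)\geq0$. Then for every $\theta\in(0,1)$,
\[
\liminf_{n\to\infty}F(p,\theta J_n)\geq(1-\theta)F(p,0).
\]
\end{lem}

\begin{proof}
Let $\lambda=\theta^{1/5}$. For $h\in\H_0$, apply (A3) at the point $h\cdot q$ to the balanced pair $(\lambda,-h)$, $(1-\lambda,\frac{\lambda}{1-\lambda}h)$. This gives
\[
F(h\cdot q,\lambda J)\geq\lambda F(q,J)+(1-\lambda)F\left(\tfrac{h}{1-\lambda}\cdot q,\,0\right).
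\]
By \eqref{chain}, we can pass from $p_n$ to $p$ by five left multiplications by elements of $\H_0$ that tend to $0$. Apply the inequality at each step. All points appearing in its last term tend to $p$, so
\[
F(p,\theta J_n)\geq\theta F(p_n,J_n)+(1-\lambda)(1+\lambda+\dots+\lambda^4)F(p,0)+o(1),
\]
which proves the lemma.
\end{proof}

\begin{prop}[Averages of supersolutions]\label{prop:average}
If $u$ is a supersolution of \eqref{eqn} and $(c_i,h_i)_{i=1}^k$ is balanced, then $w=\sum_ic_iu_{h_i}$ is a supersolution.
\end{prop}

\begin{proof}
We may assume that all $c_i>0$. Let $\varphi$ touch $w$ from below at $p_0$. After subtracting $|p-p_0|^4$ from $\varphi$, we have $w>\varphi$ on $K\setminus\{p_0\}$ for a closed ball $K$ about $p_0$. As in \cite{LMZ}, we use a right invariant penalty and set
\[
\Psi_n(q_1,\dots,q_k)=\varphi(q_1)-n\sum_i|q_i\cdot q_1^{-1}|^2.
\]
Let $(q_1^n,\dots,q_k^n)$ minimize $\sum_ic_iu_{h_i}(q_i)-\Psi_n$ over $K^k$. The minimum is at most $0$. Hence every limit point of the minimizers has the form $(q,\dots,q)$ with $w(q)\leq\varphi(q)$. It follows that
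\[
q_i^n\to p_0\qquad\text{and}\qquad r_n:=\sum_ic_iu_{h_i}(q_i^n)\to\varphi(p_0).
\]

For large $n$, take $(\eta_i,Q_i)$ as in \eqref{sums} with $\delta=1/n$. Let $M_i$ be the $3\times2$ matrix with columns $X(q_i^n)$ and $Y(q_i^n)$, so that $q_i^n\cdot th=q_i^n+tM_ih$ for $h\in\H_0$. Put
\[
J_i^n=\left(u_{h_i}(q_i^n),\ M_i^T\eta_i,\ M_i^TQ_iM_i\right).
\]
Since $u_{h_i}$ is a supersolution for $F_{h_i}$, \eqref{taylor} and the continuity of $F$ give $F(h_i\cdot q_i^n,J_i^n)\geq0$.

The penalty is constant along the straight line $t\mapsto(q_1^n\cdot th,\dots,q_k^n\cdot th)$. Testing \eqref{sums} with its direction $(M_1h,\dots,M_kh)$ therefore gives
\[
\sum_ic_iM_i^T\eta_i=\nabla_H\varphi(q_1^n),\qquad \sum_ic_iM_i^TQ_iM_i\geq A_n:=(\nabla_H^2\varphi)^\star(q_1^n)-\frac Cn I,
\]
where $C$ depends only on $K$ and $k$. For $\theta\in(0,1)$, (A1) and (A3) now yield
\[
F\left(p_0,\theta r_n,\theta\nabla_H\varphi(q_1^n),\theta A_n\right)\geq F\Big(p_0,\theta\sum_ic_iJ_i^n\Big)\geq\sum_ic_iF(h_i\cdot p_0,\theta J_i^n).
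\]
Letting $n\to\infty$ and using Lemma \ref{lem:base}, we get
\[
F(p_0,\theta J_\varphi(p_0))\geq(1-\theta)\sum_ic_iF(h_i\cdot p_0,0).
\]
We conclude by letting $\theta\to1$.
\end{proof}

\subsection{The envelopes}

The remaining step is to take infima of these averages.

\begin{proof}[Proof of Theorem \ref{thm:preserve}]
We begin with $\Gt u$. As a supremum of right invariant h-convex functions, it is lower semicontinuous and satisfies $2\Gt u\leq(\Gt u)_h+(\Gt u)_{h^{-1}}$ for $h\in\H_0$. Also $\inf u\leq\Gt u\leq u$. By \cite[Lemma 4.2]{CIL}, there is a least supersolution $V\geq\Gt u$, and $V\leq u$. By Proposition \ref{prop:average}, $\frac12(V_h+V_{h^{-1}})$ is another supersolution above $\Gt u$. Hence $2V\leq V_h+V_{h^{-1}}$ for all $h\in\H_0$.

Iterating this inequality along a line gives
\[
m\,(V(h\cdot q)-V(q))\leq V(mh\cdot q)-V(q)\qquad\text{for $m=1,2,\dots$}
\]
Take $m=\lfloor1/|h|\rfloor$ for $0<|h|\leq1$. Since $V$ is locally bounded, $V(h\cdot q)-V(q)\leq C|h|$ locally uniformly in $q$. By \eqref{chain}, $V$ is continuous. Thus $V$ is a right invariant h-convex function below $u$, and so $\Gt u=V$ is a supersolution.

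Next let $u$ be coercive. By Proposition \ref{prop:average}, $\St[u]$ is an infimum of supersolutions, so we only have to check that it is lower semicontinuous. For this we may add a constant and assume $u\geq0$. Let $p_n\to p$ with $\St[u](p_n)\to L$, and choose balanced triples with $\sum_ic_i^nu(h_i^n\cdot p_n)\to L$. Along a subsequence, $c_i^n\to c_i$, and for each $i$ either $h_i^n\to h_i$ or $|h_i^n|\to\infty$. In the second case, coercivity and $|h_i^n\cdot p_n|\geq|h_i^n|-|p_n|$ force $c_i^n|h_i^n|\to0$; thus $c_i=0$, and we set $h_i=0$. The limiting triple is balanced, and $L\geq\sum_ic_iu(h_i\cdot p)\geq\St[u](p)$.

Finally, let $u$ be rotationally symmetric. Rotations are automorphisms preserving $\H_0$, so $\St[u]$ and $\Gt u$ are rotationally symmetric too. All three functions are then invariant under $\sigma(x,y,z)=(x,-y,z)$. Since $\sigma$ reverses products,
\[
S[u]=\St[u\circ\sigma]\circ\sigma=\St[u],\qquad \Gamma u=\big(\Gt(u\circ\sigma)\big)\circ\sigma=\Gt u,
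\]
and the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. (9) 76 (1997), 265--288.

\bibitem{AT} S. N. Armstrong and H. V. Tran, \emph{Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann. 361 (2015), 647--687; arXiv:1310.4566.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) 27 (1992), 1--67.

\bibitem{DGN} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Notions of convexity in Carnot groups}, Comm. Anal. Geom. 11 (2003), 263--341.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

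\bibitem{I87} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{I89} H. Ishii, \emph{On uniqueness and existence of viscosity solutions of fully nonlinear second-order elliptic PDEs}, Comm. Pure Appl. Math. 42 (1989), 15--45.

\bibitem{KLZZ} A. Kijowski, Q. Liu, Y. Zhang and X. Zhou, \emph{A second-order operator for horizontal quasiconvexity in the Heisenberg group and application to convexity preserving for horizontal curvature flow}, arXiv:2312.10364.

\bibitem{KLZ} A. Kijowski, Q. Liu and X. Zhou, \emph{Horizontally quasiconvex envelope in the Heisenberg group}, Rev. Mat. Iberoam. 40 (2024), 57--92.

\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{LMZ} Q. Liu, J. J. Manfredi and X. Zhou, \emph{Lipschitz continuity and convexity preserving for solutions of semilinear evolution equations in the Heisenberg group}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1603.08986.

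\bibitem{LZ} Q. Liu and X. Zhou, \emph{Horizontal convex envelope in the Heisenberg group and applications to sub-elliptic equations}, arXiv:1907.01701 (July 2019). Journal version: Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 2039--2076.

\bibitem{LMS} G. Lu, J. J. Manfredi and B. Stroffolini, \emph{Convex functions on the Heisenberg group}, Calc. Var. Partial Differential Equations 19 (2004), 1--22.

\end{thebibliography}

\end{document}
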